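\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{outline}{Outline}

\newcommand{\f}{\varphi}
\newcommand{\ee}{\varepsilon}
\newcommand{\dd}{\delta}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\E}{\mathbb{E}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\GL}{\operatorname{GL}}
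\newcommand{\MM}{\operatorname{M}}
\newcommand{\BS}{\operatorname{BS}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\defe}{\operatorname{def}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Ultrametric stability of groups by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Fournier-Facio's theorems on uniform stability with respect to the groups $\GL_r(\Zp)$, which cover finite groups, virtually free groups, and certain lamplighter and Baumslag--Solitar groups. An approximate homomorphism is corrected on the preimage of a Sylow subgroup, where the problem reduces to a free group, and is then averaged over the cosets. This needs no Schur--Zassenhaus Theorem, no cohomology and no gluing along graphs of groups, and it preserves the optimal and linear estimates. The same average shows that stability with a linear estimate passes to finite-index supergroups, with no finiteness assumption on the group. Finally, we show that the Heisenberg group is unstable, which replaces the earlier finitely generated example by a finitely presented one.
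\end{abstract}

\tableofcontents

\section{Introduction}

Fix a group $\Gamma$ and a family $\G$ of groups, each carrying a bi-invariant metric $d_G$. Ulam's problem \cite{Ulam} is to decide whether nearly multiplicative maps from $\Gamma$ to members of $\G$ are small perturbations of homomorphisms. The errors are measured as follows.

\begin{definition}
For maps $\f, \psi \colon \Gamma \to G \in \G$ put
\[\defe(\f) \coloneqq \sup_{g,h \in \Gamma} d_G(\f(gh), \f(g)\f(h)), \qquad \dist(\f, \psi) \coloneqq \sup_{g \in \Gamma} d_G(\f(g), \psi(g)).\]
We call $\Gamma$ \emph{uniformly $\G$-stable} if for each $\ee > 0$ there is $\dd > 0$ such that all maps of defect at most $\dd$ lie within $\ee$ of a homomorphism. Equivalently, whenever $\defe(\f_i) \to 0$ there are homomorphisms $\psi_i$ with $\dist(\f_i, \psi_i) \to 0$. The estimate is \emph{linear} if, for some $C \geq 1$ and all small $\dd$, one can take $\ee = C\dd$. It is \emph{optimal} if one can take $C = 1$.

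We call $\Gamma$ \emph{pointwise $\G$-stable} if the following holds. Whenever $\f_i \colon \Gamma \to G_i \in \G$ satisfy $d_{G_i}(\f_i(gh), \f_i(g)\f_i(h)) \to 0$ for all $g, h$, there are homomorphisms $\psi_i \colon \Gamma \to G_i$ with $d_{G_i}(\f_i(g), \psi_i(g)) \to 0$ for all $g$.
\end{definition}

For unitary groups with the operator norm, the basic result is Kazhdan's theorem that amenable groups are uniformly stable \cite{Kazhdan}. Fournier-Facio \cite{FF} developed the theory for ultrametric families, above all for the family $\GL(\Zp)$ of the groups $\GL_r(\Zp)$, $r \geq 1$, with the norm $\|A\| = \max |A_{jk}|_p$. The main stability theorem there, singled out as the strongest result of the paper, is the following. We write $\nu_p$ for the $p$-adic valuation.

\begin{theorem}[{\cite[Theorems 1.8 and 1.9]{FF}}; Corollary \ref{cor:main} below]
\label{intro:main}
Uniform $\GL(\Zp)$-stability holds, with an optimal estimate, for:
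\begin{enumerate}
\item groups whose finite quotients all have order coprime to $p$;
\item finitely generated virtually free groups with no element of order $p$;
\item wreath products $A \wr \Z$, where $\Z/p\Z$ is not a quotient of $A$;
\item Baumslag--Solitar groups $\BS(m,n)$, where $p$ divides exactly one of $m, n$;
\item the groups $\Z[\frac{1}{mn}] \rtimes_{m/n} \Z$, where $p$ divides $mn$.
\end{enumerate}
It holds, with a linear estimate, for:
\begin{enumerate}
\setcounter{enumi}{5}
\item groups for which the orders of the finite quotients have bounded $p$-adic valuation;
\item virtually free groups;
\item Baumslag--Solitar groups $\BS(m,n)$, where $\nu_p(m) \neq \nu_p(n)$.
\end{enumerate}
\end{theorem}

In \cite{FF}, Item 6 is also phrased as a bound on the finite virtual $p$-quotients. Such a bound implies the hypothesis above, because a Sylow subgroup of a finite quotient is a virtual quotient.

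The original proof of Items 1--5 translates stability into the language of presentations. It then uses the existence part of the Schur--Zassenhaus Theorem at the vertices of a graph of groups, and the conjugacy part to repair the edges one at a time. For Items 6--8 the process is repeated, with a cohomological lifting lemma in place of Schur--Zassenhaus. Our purpose is to obtain all eight items from a single short argument.

\begin{definition}
A group $\Delta$ is \emph{$p$-arboreal} if it acts on a tree, without inversions, in such a way that the image of each vertex stabiliser in each finite quotient of $\Delta$ has order coprime to $p$. The tree may be a point.
\end{definition}

\begin{theorem}[Theorem \ref{thm:criterion}]
\label{intro:criterion}
Suppose that $\Gamma$ has a $p$-arboreal subgroup of finite index $d$. Then every map $\f \colon \Gamma \to \GL_r(\Zp)$ with $\defe(\f) < |d|_p^2$ lies within $|d|_p^{-1} \defe(\f)$ of a homomorphism.
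\end{theorem}

The proof has two steps. A map of defect $\dd$ reduces modulo $\dd$ to a homomorphism with finite image. On the preimage of a Sylow $p$-subgroup this homomorphism factors through a free group, so it lifts. Averaging over the cosets then squares the defect, up to a constant, and we iterate. The averaging step has a second consequence.

\begin{theorem}[Theorems \ref{thm:index} and \ref{thm:quotient}]
\label{intro:index}
Uniform $\GL(\Zp)$-stability with a linear estimate passes to finite-index supergroups. It also passes to the quotient by any normally finitely generated normal subgroup $N$ with $\HH^1(N; \mathbb{Q}) = 0$.
\end{theorem}

For finitely presented groups this is \cite[Theorem 1.10]{FF}, where the proof goes through ultraproducts and bounded cohomology. On the negative side, \cite[Theorem 1.12]{FF} provides a finitely generated residually finite unstable group, as a subgroup of an infinite product of iterated wreath products. A more familiar group suffices, and it answers \cite[Question 10.1]{FF}, which asks for a finitely presented example.

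\begin{theorem}[Theorem \ref{thm:heis}]
The integral Heisenberg group is neither uniformly nor pointwise $\GL(\Zp)$-stable.
\end{theorem}

The ingredients have a long history. Improving a map by repeated averaging is the method of \cite{Kazhdan}. The quadratic identity that we use is a coset version of the one in Shtern's proof \cite{Shtern}, as presented in \cite[Theorem 3.2]{BOT}. For unitary groups, Fournier-Facio and Rangarajan \cite{FFR} showed by asymptotic cohomology that linear estimates pass up from coamenable subgroups. Sharp \cite{Sharp} treated products with an amenable group by averaging, invoking the stability of the other factor at each step, much as we do with a subgroup. The reduction of lifting problems to Sylow subgroups goes back to Gasch\"utz \cite{Gaschutz}; see \cite[Lemma 2.2]{KL} for modular representations. Reduction modulo balls, and the computations of finite quotients in Corollary \ref{cor:main}, are as in \cite{FF}. What we add is the observation that these ideas combine to make the gluing unnecessary. No result of \cite{FF} is assumed.

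\begin{outline}
Section \ref{s:preli} fixes the notation. Section \ref{s:avg} contains the whole proof of Theorems \ref{intro:main} and \ref{intro:criterion}, over any non-Archimedean local field for Items 1--5 and over any of characteristic $0$ for Items 6--8. The later sections are supplements. Section \ref{s:propi} extends Items 1--5 to virtually pro-$\pi$ families, the generality in which \cite{FF} proves them. Sections \ref{s:index} and \ref{s:heis} treat Theorem \ref{intro:index} and the Heisenberg group. Section \ref{s:further} gives brief proofs of the three remaining theorems from the introduction of \cite{FF}.
\end{outline}

\section{Preliminaries}
\label{s:preli}

\begin{notation}
Throughout, $\K$ is a non-Archimedean local field of residual characteristic $p$, with ring of integers $\oo$ and maximal ideal $\pp$. The symbol $|\cdot|$ denotes the norm of $\K$, also when applied to an integer; thus integers coprime to $p$ have norm $1$. The family $\GL(\oo)$ consists of the groups $\GL_r(\oo)$, $r \geq 1$.
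\end{notation}

The norm $\|A\| = \max |A_{jk}|$ on $\MM_r(\K)$ is ultrametric and submultiplicative. Hence multiplication by an element of $\GL_r(\oo)$ is an isometry, and $\|A - B\|$ is a bi-invariant ultrametric on this compact group. A matrix at distance less than $1$ from an element of $\GL_r(\oo)$ is integral and has the same determinant modulo $\pp$, so it belongs to $\GL_r(\oo)$.

In any group $G$ with a bi-invariant ultrametric, the closed ball $G(\ee)$ of radius $\ee \geq 0$ about the identity is a normal subgroup, whose cosets are the closed $\ee$-balls. It has finite index if $G$ is compact and $\ee > 0$. Writing $[\f]_\ee \colon \Gamma \to G/G(\ee)$ for the reduction of a map $\f$, we therefore have
\begin{equation}
\label{eq:dictionary}
\defe(\f) \leq \ee \iff [\f]_\ee \text{ is a homomorphism}, \qquad \dist(\f, \psi) \leq \ee \iff [\f]_\ee = [\psi]_\ee.
\end{equation}
We say that a homomorphism $q \colon \Gamma \to E/U$ \emph{lifts on} a subgroup $\Lambda \leq \Gamma$ if $q|_\Lambda$ is the reduction of a homomorphism $\Lambda \to E$.

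We use one standard fact about trees \cite[I.5.4]{Serre}. If a group acts on a tree without inversions, then its quotient by the normal subgroup generated by the vertex stabilisers is the fundamental group of the quotient graph. In particular that quotient is free.

\section{Stability via averaging}
\label{s:avg}

In this section we prove Theorem \ref{intro:criterion} and deduce Theorem \ref{intro:main}. We first lift on a subgroup, and then pass from the subgroup to the whole group.

\subsection{Partial lifts}

\begin{lemma}
\label{lem:sylow}
Let $\Delta$ be $p$-arboreal, and let $q \colon \Delta \to E/U$ be a homomorphism, where $E/U$ is finite. Then $q$ lifts on a subgroup of finite index coprime to $p$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the preimage of a Sylow $p$-subgroup of $q(\Delta)$; its index is coprime to $p$. The image under $q$ of a vertex stabiliser of $\Lambda$ is a $p$-group of order coprime to $p$, hence trivial. So $q|_\Lambda$ factors through a free group, and it suffices to lift the images of a basis.
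\end{proof}

\begin{lemma}
\label{lem:cocycle}
Suppose that a homomorphism $q \colon \Gamma \to E/U$ lifts on $\Lambda$. Then there is a map $c \colon \Gamma \times \Gamma/\Lambda \to E$ such that $c(g,x)$ lies in the coset $q(g)$, and
\begin{equation}
\label{eq:cocycle}
c(gh, x) = c(g, hx)\, c(h, x) \qquad \text{for all } g, h \in \Gamma, \ x \in \Gamma/\Lambda.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho \colon \Lambda \to E$ be the lift. For each $t$ in a left transversal of $\Lambda$ choose $u_t \in q(t)$, and set $f(t\lambda) \coloneqq u_t \rho(\lambda)$ for $\lambda \in \Lambda$. Then $f(y) \in q(y)$ and $f(y\lambda) = f(y)\rho(\lambda)$ for all $y \in \Gamma$. So $c(g, y\Lambda) \coloneqq f(gy) f(y)^{-1}$ is well defined, and it has both properties.
\end{proof}

\subsection{Averaging}

\begin{lemma}
\label{lem:average}
Let $C, D \geq 1$ and $0 < \dd_0 < (CD)^{-2}$. Suppose that, whenever $0 < \dd \leq \dd_0$ and $\f \colon \Gamma \to \GL_r(\oo)$ has defect at most $\dd$, the homomorphism $[\f]_{C\dd}$ lifts on some subgroup of finite index $d$ with $|d| \geq D^{-1}$. Then every such $\f$ lies within $CD\dd$ of a homomorphism.
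\end{lemma}

\begin{proof}
Given $\f$, let $\Lambda$ be such a subgroup and let $c$ be as in Lemma \ref{lem:cocycle}. The error $e(g,x) \coloneqq c(g,x) - \f(g)$ has norm at most $C\dd$. Denote by $\E_x \coloneqq \frac{1}{d}\sum_{x \in \Gamma/\Lambda}$ the average over the cosets, which increases norms by a factor of at most $D$. Define
\[\f_1(g) \coloneqq \E_x\, c(g,x) = \f(g) + \E_x\, e(g,x).\]
Then $\dist(\f, \f_1) \leq CD\dd < 1$, so $\f_1$ takes values in $\GL_r(\oo)$. Now average \eqref{eq:cocycle} and substitute $c = \f + e$. Since $x \mapsto hx$ permutes the cosets, the terms of degree $0$ and $1$ in $e$ are the same as in $\f_1(g)\f_1(h)$. What remains is
\[\f_1(gh) - \f_1(g)\f_1(h) = \E_x \big( e(g,hx)\, e(h,x) \big) - \big(\E_x\, e(g,x)\big)\big(\E_x\, e(h,x)\big).\]
Hence $\defe(\f_1) \leq (CD\dd)^2 \leq \theta\dd$, where $\theta \coloneqq (CD)^2\dd_0 < 1$.

The hypothesis applies again to $\f_1$, possibly with a different subgroup. Iterating gives maps $\f_k$ with $\defe(\f_k) \leq \theta^k\dd$ and $\dist(\f_k, \f_{k+1}) \leq CD\theta^k\dd$. They converge to a homomorphism, which is within $CD\dd$ of $\f$ by the ultrametric inequality.
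\end{proof}

\begin{theorem}
\label{thm:criterion}
Suppose that $\Gamma$ has a $p$-arboreal subgroup $\Delta$ of finite index $d$. Then every map $\f \colon \Gamma \to \GL_r(\oo)$ with $\defe(\f) < |d|^2$ lies within $|d|^{-1}\defe(\f)$ of a homomorphism.
\end{theorem}

\begin{proof}
We may assume that $\defe(\f) > 0$. If $\f'$ is any map of defect at most $\dd$, with $\dd > 0$, then by Lemma \ref{lem:sylow} the homomorphism $[\f']_\dd$ lifts on a subgroup of $\Delta$ of finite index coprime to $p$. The index of this subgroup in $\Gamma$ has norm $|d|$. So Lemma \ref{lem:average} applies with $C = 1$, $D = |d|^{-1}$ and $\dd_0 = \defe(\f)$.
\end{proof}

\subsection{Corollaries}

It remains to recognise the groups in Theorem \ref{intro:main}.

\begin{lemma}
\label{lem:bounded}
Let $\Gamma$ act on a tree without inversions and with finitely many orbits of vertices. Suppose that the images of the vertex stabilisers $\Gamma_v$ in the finite quotients of $\Gamma$ have orders of bounded $p$-adic valuation. Then $\Gamma$ is virtually $p$-arboreal.
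\end{lemma}

\begin{proof}
For a finite-index normal subgroup $\Delta$, the number $\nu_p([\Gamma_v : \Gamma_v \cap \Delta])$ depends only on the orbit of $v$, and can only grow when $\Delta$ shrinks. So some $\Delta$ maximises it for all $v$ at once. Every finite-index normal subgroup of $\Delta$ contains a finite-index normal subgroup $M$ of $\Gamma$. By maximality, $[\Gamma_v \cap \Delta : \Gamma_v \cap M]$ is coprime to $p$. Thus $\Delta$ is $p$-arboreal.
\end{proof}

\begin{corollary}
\label{cor:main}
The groups in Items 1--5 of Theorem \ref{intro:main} are $p$-arboreal, and so uniformly $\GL(\oo)$-stable with an optimal estimate. Those in Items 6--8 are virtually $p$-arboreal, and so uniformly $\GL(\oo)$-stable with a linear estimate when $\K$ has characteristic $0$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:criterion} we only have to exhibit the trees.

\emph{Items 1 and 6.} Take a point, and for Item 6 apply Lemma \ref{lem:bounded}.

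\emph{Items 2 and 7.} A free group acts freely on its Cayley tree, which gives Item 7. A finitely generated virtually free group acts on a tree without inversions and with finite vertex stabilisers \cite{KPS}. In Item 2 these have order coprime to $p$.

\emph{Items 3 and 5.} Let the group act on a line through its quotient $\Z$. In Item 5 the stabiliser $\Z[\frac{1}{mn}]$ is $p$-divisible, so its finite quotients have order coprime to $p$. In Item 3 the stabiliser is $\bigoplus_{j \in \Z} A_j$, where each $A_j$ is a copy of $A$. Let $q$ be a finite quotient map, and let $k$ be the order of the image of the shift. Then $q(A_j) = q(A_{j+k})$ commutes with $q(A_j)$. So $q(A_j)$ is a finite abelian quotient of $A$, and therefore has order coprime to $p$. These subgroups commute with each other, so the group they generate has order coprime to $p$ too.

\emph{Items 4 and 8.} The group $\BS(m,n) = \langle s, t \mid ts^nt^{-1} = s^m \rangle$ acts on its Bass--Serre tree, with one orbit of vertices and with stabilisers conjugate to $\langle s \rangle$. Let $k$ be the order of $s$ in a finite quotient. There $s^m$ and $s^n$ have the same order, so $\gcd(k,m) = \gcd(k,n)$. As $\nu_p(m) \neq \nu_p(n)$, this forces $\nu_p(k) \leq \min\{\nu_p(m), \nu_p(n)\}$. In Item 4 this bound is $0$, and in Item 8 we apply Lemma \ref{lem:bounded}.
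\end{proof}

This completes the proof of Theorem \ref{intro:main}.

\begin{remark}
\label{rem:cd}
By Dunwoody's theorem \cite{Dunwoody}, a group of cohomological dimension at most $1$ over $\Fp$ acts on a tree without inversions and with finite vertex stabilisers of order coprime to $p$. So all such groups are $p$-arboreal, which gives the more general form of Item 2 found in \cite{FF}.
\end{remark}

\section{Virtually pro-\texorpdfstring{$\pi$}{pi} stability}
\label{s:propi}

Here we extend Items 1--5 beyond matrix groups. Let $\pi$ be a set of primes. A family $\G$ of compact groups with bi-invariant ultrametrics is \emph{virtually pro-$\pi$} if there is $\ee_0 > 0$ such that $G(\ee_0)/G(\ee)$ is a $\pi$-group for all $G \in \G$ and all $0 < \ee \leq \ee_0$. The average of Section \ref{s:avg} still makes sense in a coset of an abelian $p$-group, and there it is exactly multiplicative. We reduce to that case by the classical Frattini argument, as for projective profinite groups \cite{Gruenberg}. In contrast with \cite{FF}, the Odd Order Theorem is not needed.

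\begin{lemma}
\label{lem:propi}
Let $\Gamma$ be $p$-arboreal for every $p \in \pi$, and let $U$ be a normal $\pi$-subgroup of a finite group $E$. Then every homomorphism $q \colon \Gamma \to E/U$ lifts on $\Gamma$.
\end{lemma}

\begin{proof}
We induct on the order of $U$. If $U \neq 1$, let $P \neq 1$ be a Sylow $p$-subgroup of $U$, for some $p \in \pi$. By the Frattini argument $E/U \cong N_E(P)/N_U(P)$, so we are done by induction unless $P$ is normal in $U$. In that case the centre $Z \neq 1$ of $P$ is normal in $E$, and by induction $q$ lifts to $E/Z$. We may therefore assume that $U$ is an abelian $p$-group.

Lemmas \ref{lem:sylow} and \ref{lem:cocycle} provide a subgroup $\Lambda$ of finite index $d$ coprime to $p$, and a map $c$. The map $u \mapsto u^d$ is a bijection of $U$. Hence there is a unique $\psi(g)$ in the coset $q(g)$ for which the elements $u(g,x) \coloneqq c(g,x)\psi(g)^{-1} \in U$ satisfy $\prod_{x \in \Gamma/\Lambda} u(g,x) = 1$. By \eqref{eq:cocycle},
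\[c(gh,x)\,(\psi(g)\psi(h))^{-1} = u(g,hx) \cdot \psi(g)\, u(h,x)\, \psi(g)^{-1}.\]
The product of the right-hand side over all $x$ is $1$. By uniqueness, $\psi(gh) = \psi(g)\psi(h)$.
\end{proof}

\begin{theorem}
Let $\G$ be virtually pro-$\pi$, and let $\Gamma$ be $p$-arboreal for every $p \in \pi$. Then $\Gamma$ is uniformly $\G$-stable with an optimal estimate. This applies to Items 1--5 of Theorem \ref{intro:main}, and to the groups in Remark \ref{rem:cd}, whenever their hypotheses hold for every $p \in \pi$.
\end{theorem}

\begin{proof}
Let $\f \colon \Gamma \to G \in \G$ have defect at most $\ee$, where $0 < \ee \leq \ee_0$. By Lemma \ref{lem:propi} we can lift $[\f]_\ee$ successively to the groups $G/G(2^{-k}\ee)$, $k \geq 1$. Their inverse limit is $G$, so we obtain a homomorphism $\psi \colon \Gamma \to G$ with $[\psi]_\ee = [\f]_\ee$. Now apply \eqref{eq:dictionary}.
\end{proof}

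\section{Finite-index supergroups and quotients}
\label{s:index}

We now prove the two halves of Theorem \ref{intro:index}.

\begin{theorem}
\label{thm:index}
Let $\Lambda \leq \Gamma$ have finite index $d$, with $d \neq 0$ in $\K$. If $\Lambda$ is uniformly $\GL(\oo)$-stable with a linear estimate, then so is $\Gamma$.
\end{theorem}

\begin{proof}
Let $C$ be the constant in the estimate for $\Lambda$. If $\f \colon \Gamma \to \GL_r(\oo)$ has defect at most $\dd$, with $\dd$ small, then $[\f]_{C\dd}$ lifts on $\Lambda$ by \eqref{eq:dictionary}. Apply Lemma \ref{lem:average} with $D = |d|^{-1}$.
\end{proof}

For quotients we show that $N$ has no non-trivial representation close to the trivial one, following the pattern of \cite[Lemma 2.2]{BOT}.

\begin{theorem}
\label{thm:quotient}
Let $N$ be the normal closure of a finite subset of $\Gamma$, and suppose that $\HH^1(N; \K) = \operatorname{Hom}(N, \K) = 0$. If $\Gamma$ is uniformly $\GL(\oo)$-stable, then so is $\Gamma/N$, and a linear or optimal estimate is inherited.
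\end{theorem}

\begin{proof}
There is an integer $k$, non-zero in $\K$, that annihilates every homomorphism from $N$ to an $\oo$-module. Indeed, in characteristic $p$ we can take $k = 1$, since $\operatorname{Hom}(N, \Fp) = 0$. In characteristic $0$ the abelianisation of $N$ is torsion. It is generated by finitely many $\Gamma$-orbits, so it has a finite exponent $k$.

Let $\dd \leq \ee < |k|$ be such that maps on $\Gamma$ of defect at most $\dd$ lie within $\ee$ of homomorphisms. Let $\f \colon \Gamma/N \to \GL_r(\oo)$ have defect at most $\dd$, and let $\rho$ be a homomorphism within $\ee$ of its pullback to $\Gamma$. Since $\|\f(1) - I\| \leq \dd$, we have $\eta \coloneqq \sup_{x \in N} \|\rho(x) - I\| \leq \ee$. The map $x \mapsto \rho(x) - I$ is additive on $N$ modulo matrices of norm at most $\eta^2$. Therefore $|k|\eta \leq \eta^2$. As $\eta < |k|$, this forces $\eta = 0$, and $\rho$ descends to $\Gamma/N$.
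\end{proof}

\section{An example of instability}
\label{s:heis}

The group $H$ of upper unitriangular $3 \times 3$ integer matrices has the presentation
\[H = \langle a, b, z \mid z = aba^{-1}b^{-1}, \ az = za, \ bz = zb \rangle,\]
and reduction modulo integers shows that it is residually finite. As in \cite[Section 8]{FF}, the obstruction to stability is a scalar that stays away from the roots of unity. We realise this scalar as a commutator of clock and shift matrices, in the manner of Voiculescu \cite{Voiculescu}.

\begin{theorem}
\label{thm:heis}
The group $H$ is neither uniformly nor pointwise $\GL(\oo)$-stable.
\end{theorem}

\begin{proof}
Extend the norm to an algebraic closure of $\K$. Put $\kappa \coloneqq |p|$ in characteristic $0$, and $\kappa \coloneqq 1$ in characteristic $p$. A root of unity $\xi \neq 1$ has a power $\zeta$ of prime order $\ell$, and $\ell \neq 0$ in $\K$. From $\ell = \prod_{j=1}^{\ell-1}(1 - \zeta^j)$ we get $|\xi - 1| \geq |\zeta - 1| \geq |\ell| \geq \kappa$. Fix $\lambda \in \oo$ with $0 < \ee \coloneqq |\lambda - 1| < \kappa$. Then $|\xi - \lambda| \geq \ee$ for every root of unity $\xi$.

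Given $i \geq 1$, let $r$ be the order of $\lambda$ in $(\oo/\pp^i)^\times$. On the free $\oo/\pp^i$-module with basis $(e_j)_{j \in \Z/r\Z}$, set $ae_j \coloneqq \lambda^j e_j$ and $be_j \coloneqq e_{j+1}$. Then $ab = \lambda ba$, so we have a homomorphism $H \to \GL_r(\oo/\pp^i)$ sending $z$ to $\lambda I$. Lift it to a map $\f_i \colon H \to \GL_r(\oo)$ with $\f_i(z) = \lambda I$. By \eqref{eq:dictionary}, $\defe(\f_i) \to 0$.

Let $\psi \colon H \to \GL_r(\oo)$ be any homomorphism, and let $V \neq 0$ be an eigenspace of $\psi(z)$ over the algebraic closure, with eigenvalue $\xi$. As $z$ is central, $V$ is $\psi(H)$-invariant. As $z$ is a commutator, $\xi^{\dim V} = \det(\psi(z)|_V) = 1$. Applying $\psi(z) - \lambda I$ to a vector of $V$ whose largest coordinate has norm $1$, we conclude that $\|\psi(z) - \f_i(z)\| \geq |\xi - \lambda| \geq \ee$.
\end{proof}

\section{Further remarks}
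\label{s:further}

For completeness we include the three general theorems \cite[Theorems 1.4, 1.5 and 1.7]{FF}. The ideas are those of \cite{FF}, shortened by working directly with \eqref{eq:dictionary}. Let $\G$ be any family of groups with bi-invariant ultrametrics.

\begin{proposition}
\label{prop:pointwise}
A finitely generated pointwise $\G$-stable group is uniformly $\G$-stable. A finitely presented uniformly $\G$-stable group is pointwise $\G$-stable.
\end{proposition}

\begin{proof}
Let $S$ be a finite generating set, and let $\f_i \colon \Gamma \to G_i \in \G$ be maps. Suppose that $\defe(\f_i) \to 0$, and that homomorphisms $\psi_i$ approximate them pointwise. Let $\ee_i \to 0$ be the maximum of $\defe(\f_i)$ and the distances $d_{G_i}(\f_i(s), \psi_i(s))$, $s \in S$. The homomorphisms $[\f_i]_{\ee_i}$ and $[\psi_i]_{\ee_i}$ agree on $S$, so $\dist(\f_i, \psi_i) \leq \ee_i$.

Now let $\Gamma = \langle S \mid R \rangle$ be finitely presented and uniformly stable, and suppose that the defects of $\f_i$ tend to $0$ pointwise. This means that $(\f_i)$ defines a homomorphism to the quotient $Q$ of $\prod G_i$ by the sequences tending to the identity. As $R$ is finite, there are $\ee_i \to 0$ such that $s \mapsto \f_i(s)$ extends to a homomorphism $\Gamma \to G_i/G_i(\ee_i)$. Any set-theoretic lift has defect at most $\ee_i$, so these lifts are uniformly approximated by homomorphisms $\psi_i$. The homomorphisms to $Q$ defined by $(\f_i)$ and $(\psi_i)$ agree on $S$. So they are equal, as required.
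\end{proof}

\begin{proposition}
\label{prop:rf}
Let $K \trianglelefteq \Gamma$ be killed by all homomorphisms $\Gamma \to G/G(\ee)$ with $G \in \G$ and $\ee > 0$. (For a family of compact groups, $\Gamma/K$ may be the largest residually finite quotient.) Then $\Gamma$ is uniformly $\G$-stable if and only if $\Gamma/K$ is. If $\Gamma$ is pointwise $\G$-stable, then $\Gamma/K$ is too.
\end{proposition}

\begin{proof}
The groups $\Gamma$ and $\Gamma/K$ have the same homomorphisms to each $G/G(\ee)$, and hence to each $G$. For $0 < \dd \leq \ee$, the condition defining uniform stability says that every homomorphism to $G/G(\dd)$ agrees modulo $G(\ee)$ with a homomorphism to $G$. So it holds for both groups or for neither. For the last claim, pull the maps back to $\Gamma$ and correct them there; the resulting homomorphisms kill $K$.
\end{proof}

In particular, the finitely presented groups in Theorem \ref{intro:main} are pointwise stable. So are the groups in Item 5 with $m, n \neq \pm 1$ coprime, since they are the largest residually finite quotients of groups in Item 4 \cite{Moldavanskii}.

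A countable group is \emph{$\G$-approximable} if it has maps $\f_i \colon \Gamma \to G_i \in \G$ whose defects tend to $0$ pointwise, with $\liminf d_{G_i}(\f_i(g), 1) > 0$ for all $g \neq 1$. It is \emph{LEF} if for each finite subset $F$ there is a map from $\Gamma$ to a finite group that is injective on $F$ and multiplicative on $F \times F$. For finitely presented groups, being LEF is equivalent to residual finiteness \cite{VG}.

\begin{proposition}
A countable group is $\GL(\oo)$-approximable if and only if it is LEF.
\end{proposition}

\begin{proof}
Given an approximation $(\f_i)$ and a finite set $F$, choose $\ee > 0$ smaller than each $\liminf \|\f_i(g^{-1}h) - I\|$, for distinct $g, h \in F$. For large $i$ the map $[\f_i]_\ee$ is injective on $F$ and multiplicative on $F \times F$, and its target is finite. Conversely, exhaust $\Gamma$ by finite sets containing the identity, and compose the corresponding maps with regular representations. This is an approximation, because distinct permutation matrices are at distance $1$.
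\end{proof}

We have not reproved the results of \cite{FF} that glue arbitrary stable vertex groups, its bounded cohomological criterion, or the stability of $\Z/2\Z$ in characteristic $2$. None of them is needed above. Our average is undefined when the index vanishes in $\K$, so it does not settle the stability of finite $p$-groups in characteristic $p$. The argument for $H$ needs a non-trivial central commutator, so it does not settle the case of $\Z^2$.

\begin{thebibliography}{BOT13}
\footnotesize

\bibitem[BOT13]{BOT} M. Burger, N. Ozawa and A. Thom, \emph{On Ulam stability}, Israel J. Math. \textbf{193} (2013), 109--129.

\bibitem[Dun79]{Dunwoody} M. J. Dunwoody, \emph{Accessibility and groups of cohomological dimension one}, Proc. London Math. Soc. (3) \textbf{38} (1979), 193--215.

\bibitem[FF21]{FF} F. Fournier-Facio, \emph{Ultrametric analogues of Ulam stability of groups}, Bull. Soc. Math. France, to appear; arXiv:2105.00516.

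\bibitem[FFR23]{FFR} F. Fournier-Facio and B. Rangarajan, \emph{Ulam stability of lamplighters and Thompson groups}, arXiv:2301.03970.

\bibitem[Gas52]{Gaschutz} W. Gasch\"utz, \emph{Zur Erweiterungstheorie der endlichen Gruppen}, J. Reine Angew. Math. \textbf{190} (1952), 93--107.

\bibitem[Gru67]{Gruenberg} K. W. Gruenberg, \emph{Projective profinite groups}, J. London Math. Soc. \textbf{42} (1967), 155--165.

\bibitem[Kaz82]{Kazhdan} D. Kazhdan, \emph{On $\varepsilon$-representations}, Israel J. Math. \textbf{43} (1982), 315--323.

\bibitem[KL20]{KL} C. B. Khare and M. Larsen, \emph{Liftable groups, negligible cohomology and Heisenberg representations}, arXiv:2009.01301.

\bibitem[KPS73]{KPS} A. Karrass, A. Pietrowski and D. Solitar, \emph{Finite and infinite cyclic extensions of free groups}, J. Austral. Math. Soc. \textbf{16} (1973), 458--466.

\bibitem[Mol10]{Moldavanskii} D. I. Moldavanskii, \emph{On the intersection of finite index subgroups of the Baumslag--Solitar groups}, Math. Notes \textbf{87} (2010), 88--95.

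\bibitem[Ser80]{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Sha24]{Sharp} M. Sharp, \emph{Quantitative preservations of Ulam stability-type estimates}, arXiv:2411.02474.

\bibitem[Sht99]{Shtern} A. I. Shtern, \emph{Roughness and approximation of quasi-representations of amenable groups}, Math. Notes \textbf{65} (1999), 760--769.

\bibitem[Ula60]{Ulam} S. M. Ulam, \emph{A collection of mathematical problems}, Interscience, 1960.

\bibitem[VG98]{VG} A. M. Vershik and E. I. Gordon, \emph{Groups that are locally embeddable in the class of finite groups}, St. Petersburg Math. J. \textbf{9} (1998), 49--67.

\bibitem[Voi83]{Voiculescu} D. Voiculescu, \emph{Asymptotically commuting finite rank unitary operators without commuting approximants}, Acta Sci. Math. (Szeged) \textbf{45} (1983), 429--431.

\end{thebibliography}

\end{document}
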